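\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\wh}{\widehat}

\title[Faber--Krahn inequalities without analyticity]{Faber--Krahn inequalities for wavelet transforms without analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

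\begin{document}

\begin{abstract}
We prove a Faber--Krahn inequality for wavelet transforms in every dimension, for a class of windows that includes Poisson and Gaussian-type wavelets of order $\beta<n/2$. The energy outside a set of hyperbolic measure $s$ is at least $(K-o(1))s^{-2\beta/n}$. The constant $K$ is sharp, explicit, and the same for all windows in the class. We also prove quantitative stability: near-optimal sets are close to hyperbolic balls, and near-optimal signals are close to a profile that does not depend on the window. The law fails for $\beta\ge n/2$.

The same method shows that the maximal concentration of the Poisson extension of a general $L^2$ function on the circle is $\pi\log(4s/\pi)+o(1)$. This answers, for large sets, a question of G\'omez, Kalaj, Melentijevi\'c and Ramos. Our proofs use neither log-subharmonicity nor the hyperbolic isoperimetric inequality.
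\end{abstract}

\maketitle

\section{Introduction}

Let $\psi\in L^2(\R^n)$ be real and radial. The \emph{wavelet transform} of $f\in L^2(\R^n)$ with window $\psi$ is
\[
W_\psi f(x,y)=y^{-n/2}\int_{\R^n}f(x')\,\psi\Big(\frac{x'-x}{y}\Big)\,dx',\qquad (x,y)\in\R^{n+1}_+ .
\]
We write $\wh f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, and $d\nu=y^{-n-1}dx\,dy$ for the hyperbolic measure. Plancherel's theorem gives
\begin{equation}\label{eq:isometry}
\int_{\R^{n+1}_+}|W_\psi f|^2d\nu=C_\psi\|f\|_2^2,\qquad C_\psi=\int_0^\infty|\wh\psi(re_1)|^2\frac{dr}{r}.
\end{equation}
The concentration problem, raised by Abreu and D\"orfler \cite{AD}, asks how much of this energy a set of given measure can hold. Equivalently, one asks for the \emph{minimal leakage}
\[
T_\psi(s)=\inf\Big\{\int_{\R^{n+1}_+\setminus\Omega}|W_\psi f|^2d\nu:\ \|f\|_2=1,\ \nu(\Omega)=s\Big\}.
\]
Building on the work of Nicola and Tilli \cite{NT} on the short-time Fourier transform, Ramos and Tilli solved the corresponding problem for analytic signals on the line and Cauchy wavelets.

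\begin{theorem*}[\cite{RT}]
Let $\beta>0$ and $\wh\psi(\xi)=\xi^\beta e^{-\xi}\one_{\xi>0}$. Among unit vectors $f$ with $\wh f$ supported in $[0,\infty)$ and sets of measure $s$, the minimal leakage is $C_\psi(1+s/4\pi)^{-2\beta}$, and the optimal sets are the hyperbolic discs.
\end{theorem*}

Sharp stability versions of these two results were obtained in \cite{GGRT} and \cite{GKMR}. Related sharp inequalities hold in Bergman spaces of the disc \cite{Ku} and of the complex ball \cite{Ka}. All these proofs combine the \emph{log-subharmonicity} of a holomorphic function with an isoperimetric inequality. For windows without this structure, the estimates known to us, such as the large sieve inequalities of \cite{AS}, do not identify the optimal constant.

Two problems have been singled out in this connection. The first is the wavelet transform in dimension $n\ge2$. Kalaj and Ramos \cite{KR} showed that no radial window yields transforms that are both hyperbolically harmonic and log-subharmonic, and suggested that a different method is needed. The second is posed at the end of \cite{GKMR}: find a concentration inequality for Poisson extensions of \emph{general} $L^2$ functions on the circle.

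We solve both problems for sets of large measure, the first one for the following windows. Here $|\nabla|^\beta$ is the Fourier multiplier $|\xi|^\beta$.

\begin{definition}\label{def:markov}
A function $\psi=|\nabla|^\beta\varphi\in L^2(\R^n)$ is a \emph{Markov window of order} $\beta>0$ if $\varphi$ is a radial nonincreasing probability density with $\wh\varphi>0$, and
\begin{enumerate}
\item[(i)] for $0<r<1$, the quotient $\wh\varphi(\xi)/\wh\varphi(r\xi)$ is the Fourier transform of a probability measure $\rho_r$;
\item[(ii)] there are $C,\kappa>0$ such that $\|\wh\rho_r-\wh\varphi\|_{L^{n/\beta}}\le Cr^\kappa$ for $0<r\le1/2$.
\end{enumerate}
\end{definition}

Condition (i) says that $\varphi$ is a self-decomposable law \cite{Sa}. The class contains the Morse windows $\wh\psi=|\xi|^\beta e^{-|\xi|^\gamma}$ with $0<\gamma\le2$, and in particular the Poisson wavelets and the fractional Laplacians of the Gaussian. It also contains the hyperbolically harmonic windows of \cite{KR}; see Section~\ref{sec:prelim}.

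\begin{theorem}\label{thm:main}
Let $n\ge1$ and $0<\beta<n/2$, and let $\psi$ be a Markov window of order $\beta$. Set
\[
K=\frac{\Gamma(\frac n2+\beta)}{2\beta\,\Gamma(\frac n2-\beta)}\Big(\frac{|\mathbb S^n|}{n}\Big)^{2\beta/n}.
\]
There are $C,\omega>0$, depending only on $\psi$, such that for all $f\in L^2(\R^n)$ and all $\Omega$ with $\nu(\Omega)=s\in(0,\infty)$,
\begin{equation}\label{eq:main}
\int_{\R^{n+1}_+\setminus\Omega}|W_\psi f|^2d\nu\ \ge\ (1-Cs^{-\omega})\,K\,s^{-2\beta/n}\,\|f\|_2^2 .
\end{equation}
The constant $K$ is sharp: $\lim_{s\to\infty}s^{2\beta/n}\,T_\psi(s)=K$.
\end{theorem}

The constant $K$ does not depend on $\varphi$, and neither do the near-optimizers. Let $f_\beta$ be defined by $\wh f_\beta(\xi)=K_\beta(|\xi|)$, where $K_\beta$ is the modified Bessel function. Let $\cM$ be the set of real multiples of translates and dilates of $f_\beta$. For $\nu(\Omega)=s$, define the \emph{deficit} and the \emph{asymmetry} by
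\[
\delta(f;\Omega)=\frac{\int_{\R^{n+1}_+\setminus\Omega}|W_\psi f|^2d\nu}{Ks^{-2\beta/n}\|f\|_2^2}-1,\qquad
\cA(\Omega)=\inf_B\frac{\nu(\Omega\triangle B)}{s},
\]
where $B$ ranges over the hyperbolic balls of measure $s$.

\begin{theorem}\label{thm:stability}
Under the hypotheses of Theorem~\ref{thm:main}, let $f\ne0$ be real-valued and put $\e=\max\{\delta(f;\Omega),0\}+s^{-\omega}$. Then
\begin{equation}\label{eq:stab}
\inf_{g\in\cM}\frac{\|f-g\|_2}{\|f\|_2}\le C\e^{1/2},\qquad \cA(\Omega)\le C\e^{1/3}.
\end{equation}
\end{theorem}

The exponent $1/2$ is optimal; we do not know whether $1/3$ is. The hypotheses are also needed. For $\beta\ge n/2$ the leakage of all the examples above is $o(s^{-2\beta/n})$. For each $\beta<n/2$, there is a radial Schwartz function $\varphi$ with $\wh\varphi>0$ and $\wh\varphi(0)=1$ for which \eqref{eq:main} is false.

The second problem corresponds to the endpoint $\beta=0$. Let $d\mu=(1-|z|^2)^{-2}dz$ on the unit disc $\D$, let $m$ be the normalized measure on $\T=\partial\D$, and let $Pg$ be the Poisson extension of $g$. Set
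\[
\Lambda(s)=\sup\Big\{\int_\Omega\frac{|Pg(z)|^2}{1-|z|^2}\,dz:\ \|g\|_{L^2(m)}=1,\ \mu(\Omega)=s\Big\}.
\]
If $g$ is restricted to the Hardy space, the supremum is $\pi\log(1+s/\pi)$ by \cite{GKMR}. Splitting $Pg$ into holomorphic and antiholomorphic parts then gives $\Lambda(s)\le2\pi\log(1+s/\pi)$. For large sets, the true loss is an additive constant.

\begin{theorem}\label{thm:poisson}
There are absolute constants $C,s_0$ such that, for $s\ge s_0$,
\begin{equation}\label{eq:poisson}
\Lambda(s)\le\pi\log\frac{4s}{\pi}+\frac{C}{\log s}.
\end{equation}
Moreover, $\Lambda(s)-\pi\log(4s/\pi)\to0$ as $s\to\infty$.
\end{theorem}

Our results are sharp as $s\to\infty$. Unlike the theorems in the holomorphic setting, they do not give the exact optimum for a fixed $s$.

From \cite{NT} we take the idea of proving a differential inequality for the energy of the superlevel sets. What changes is the way this inequality is obtained. For a Markov window, $W_\psi f$ evolves in the scale variable by averaging. A Kato-type argument then bounds $|W_\psi f|$ on a superlevel set $E$ by the transform of one function $H_E$, which depends on $E$ alone. The bathtub principle bounds an $L^p$ norm of $H_E$ by $\nu(E)$, and Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{Li} takes the place of the isoperimetric inequality. Since that inequality is conformally invariant, hyperbolic balls reappear in the limit, although the problem itself has only affine symmetry.

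Section~\ref{sec:prelim} contains examples and background. Theorems~\ref{thm:main} and~\ref{thm:stability} are proved in Section~\ref{sec:proof}, except for the sharpness statements, which are in Section~\ref{sec:sharp}. Section~\ref{sec:poisson} is devoted to Theorem~\ref{thm:poisson}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $c$ and $C$ denote positive constants that depend only on $\psi$, and
\[
N=\frac n2+\beta,\qquad p=\frac nN,\qquad \vt=\frac{2\beta}{n},\qquad\text{so that}\qquad \frac2p=1+\vt .
\]
For a set $E\subset\R^{n+1}_+$ we write $E_y=\{x:(x,y)\in E\}$.

\subsection{Markov windows}
If $\wh\varphi=e^{-|\xi|^\gamma}$ with $0<\gamma\le2$, then $\varphi$ is a mixture of Gaussians and $\wh\rho_r=e^{-(1-r^\gamma)|\xi|^\gamma}$. For $r\le 1/2$,
\begin{equation}\label{eq:example}
0\le\wh\rho_r(\xi)-\wh\varphi(\xi)\le\wh\rho_{1/2}(\xi)\,\big(1-\wh\varphi(r\xi)\big),
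\end{equation}
so (ii) holds with $\kappa=\gamma$.

Next let $\varphi=c(1+|x|^2)^{-n/2-b}$ with $b>0$, so that $\wh\varphi=c'|\xi|^bK_b(|\xi|)$. This is a mixture of Gaussians whose variance has an inverse gamma law. That law is self-decomposable \cite{Ha}, which gives (i). Condition (ii) follows from \eqref{eq:example}, because $\wh\varphi$ is H\"older continuous and $\wh\rho_{1/2}$ decays exponentially. The choice $b=n/2$ gives the windows of \cite{KR}.

For a general Markov window, put $\varphi_y=y^{-n}\varphi(\cdot/y)$. For $0<y'\le y$, let $\rho_{y',y}$ be the probability measure with Fourier transform $\wh\varphi(y\xi)/\wh\varphi(y'\xi)$. These measures depend weakly continuously on $(y',y)$, and
\begin{equation}\label{eq:CK}
\rho_{y',y}=\rho_{y',y''}*\rho_{y'',y}\quad(y'\le y''\le y),\qquad\rho_{y,y}=\delta_0 .
\end{equation}
The function $G_y=y^{-N}W_\psi f(\cdot,y)$ has Fourier transform $|\xi|^\beta\wh\varphi(y\xi)\wh f(\xi)$. Therefore
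\begin{equation}\label{eq:markov}
G_y=\rho_{y',y}*G_{y'},\qquad\text{and}\qquad W_\psi(|\nabla|^{-\beta}H)(\cdot,y)=y^N\varphi_y*H
\end{equation}
whenever $H\in L^p$ and $\beta<n/2$.

Finally, $W_\psi f$ is continuous and bounded by $\|f\|_2\|\psi\|_2$. It tends to $0$ uniformly in $x$ as $y\to0$. This is clear when $\wh f\in C_c^\infty$, and follows in general by density.

\subsection{The Hardy--Littlewood--Sobolev inequality}
Let $0<\beta<n/2$. Lieb \cite{Li} proved that
\begin{equation}\label{eq:HLS}
\||\nabla|^{-\beta}H\|_2^2\le\cS\|H\|_p^2,\qquad \cS=\frac{\Gamma(\frac n2-\beta)}{\Gamma(\frac n2+\beta)}\,|\mathbb S^n|^{-\vt}.
\end{equation}
Equality holds exactly for the multiples, translates and dilates of $(1+|x|^2)^{-N}$. The Fourier transform of this function is a multiple of $|\xi|^\beta K_\beta(|\xi|)$, so $|\nabla|^{-\beta}$ maps the real optimizers onto $\cM$. Note that $K=n^{-\vt}/(2\beta\cS)$.

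We also need the stability estimate
\begin{equation}\label{eq:HLSstab}
\cS\|H\|_p^2-\||\nabla|^{-\beta}H\|_2^2\ge c\inf_{H_*}\|H-H_*\|_p^2,
\end{equation}
where $H_*$ ranges over the optimizers. It was derived by Carlen \cite{Ca} from \cite{CFW}; see also \cite{CLT}.

\subsection{Rearrangements}
For $u=|W_\psi f|^2$, let $u^*(\sigma)=\inf\{t\ge0:\nu(\{u>t\})\le\sigma\}$ and $I(\sigma)=\int_0^\sigma u^*$. Then $I(\infty)=C_\psi\|f\|_2^2$. If $t=u^*(\sigma)$ and $E=\{u>t\}$, then $\nu(E)\le\sigma$ and
\begin{equation}\label{eq:I}
I(\sigma)=\int_Eu\,d\nu+t\,(\sigma-\nu(E))=t\sigma+\int(u-t)_+\,d\nu .
\end{equation}
Consequently, if $\nu(\Omega)=s$,
\begin{equation}\label{eq:bathtub}
I(s)-\int_\Omega u\,d\nu\ \ge\ \int_\Omega(u^*(s)-u)_+\,d\nu\ \ge\ 0 .
\end{equation}

To a set $E\subset\R^{n+1}_+$ of finite measure we attach the function
\[
H_E(x)=N\int_0^\infty\one_E(x,y)\,y^{-N}\frac{dy}{y}.
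\]
In the variable $\zeta=y^{-n}$ we have $d\nu=dx\,d\zeta/n$. Let $A_x=\{\zeta:(x,\zeta^{-1/n})\in E\}$, and put
\[
v(x)=|A_x|,\qquad \Delta(x)=|A_x\triangle(0,v(x))|.
\]

\begin{lemma}\label{lem:bathtub}
If $\beta<n/2$, then $H_E^p\le v-c\Delta^2/v$ almost everywhere, with $0/0=0$. In particular, $\|H_E\|_p^p\le n\,\nu(E)$.
\end{lemma}

\begin{proof}
We have $H_E(x)=\int_{A_x}d(\zeta^{1/p})$, and the density $\frac1p\zeta^{1/p-1}$ is decreasing because $p>1$. Hence
\[
H_E\le(v-\tfrac\Delta2)^{1/p}+(v+\tfrac\Delta2)^{1/p}-v^{1/p}\le v^{1/p}\big(1-c\Delta^2/v^2\big).
\]
Raise this to the power $p$, and use $\int v\,dx=n\,\nu(E)$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:stability}}\label{sec:proof}

In this section $\psi$ is a Markov window of order $\beta<n/2$, and $\|f\|_2=1$.

\subsection{The concentration inequality}
Our substitute for log-subharmonicity is the following comparison principle, which will also be used on the circle.

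\begin{lemma}\label{lem:comparison}
Let $X=\R^n$ or $X=\T$, and let $\rho_{y',y}$ be a weakly continuous family of probability measures on $X$ satisfying \eqref{eq:CK}. Let $(x,y)\mapsto G_y(x)$ be real, continuous and bounded for each $y$, with $G_y\le\rho_{y',y}*G_{y'}$ for $y'<y$. Let $\ell$ be a positive decreasing $C^1$ function such that $G_y\le\ell(y)$ for all small $y$. If $E_y=\{x:G_y(x)>\ell(y)\}$, then
\[
G_y\le\ell(y)+\int_0^y|\ell'(y')|\;\rho_{y',y}*\one_{E_{y'}}\,dy' .
\]
\end{lemma}

\begin{proof}
Fix $(x,y)$ and $\theta>1$. For $0<y'\le y$, set
\[
q(y')=\rho_{y',y}*\big(G_{y'}-\theta\ell(y')\big)_+(x).
\]
If $y'<y''\le y$, Jensen's inequality gives $(G_{y''}-\theta\ell(y''))_+\le\rho_{y',y''}*(G_{y'}-\theta\ell(y''))_+$. By \eqref{eq:CK},
\[
q(y'')-q(y')\le\rho_{y',y}*\Big[\big(G_{y'}-\theta\ell(y'')\big)_+-\big(G_{y'}-\theta\ell(y')\big)_+\Big](x).
\]
The bracket is at most $\theta(\ell(y')-\ell(y''))$, so $q+\theta\ell$ is nonincreasing. Moreover, the bracket vanishes outside $E_{y'}$ as soon as $\theta\ell(y'')\ge\ell(y')$. It follows that
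\[
q'(y')\le\theta|\ell'(y')|\,\rho_{y',y}*\one_{E_{y'}}(x)\qquad\text{for almost every }y'.
\]
The increment of a nonincreasing function is at most the integral of its derivative. Since $q$ vanishes near $0$, we obtain $q(y)\le\int_0^yq'$. Finally, $q(y)\ge G_y(x)-\theta\ell(y)$, and we let $\theta\to1$.
\end{proof}

From now on we fix
\[
\omega=\min\Big\{\frac{\beta\kappa}{n(N+\kappa)},\ \frac1n\Big\}<\vt .
\]

\begin{proposition}\label{prop:local}
There is $\sigma_0=\sigma_0(\psi)\ge1$ with the following property. Let $t>0$. Let $F$ be $|W_\psi f|/\sqrt t$ or, if $f$ is real, one of the functions $\pm W_\psi f/\sqrt t$. Suppose that $E=\{F>1\}$ satisfies $\nu(E)\le\sigma$, where $\sigma\ge\sigma_0$. Then there is $R\ge0$ such that
\[
F\le W_\psi(|\nabla|^{-\beta}H_E)+R,\qquad \|R\|_{L^2(E,\nu)}\le C\sigma^{1/p-\omega}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:markov}, Lemma~\ref{lem:comparison} applies to $G_y=y^{-N}F(\cdot,y)$ and $\ell(y)=y^{-N}$. With $S_y=Ny^{-N}\one_{E_y}$, it gives
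\[
F(\cdot,y)\le1+y^N\int_0^y\rho_{y',y}*S_{y'}\,\frac{dy'}{y'} .
\]
Let $0<r\le1/2$. The range $ry<y'<y$ contributes at most $r^{-N}-1$ to the right-hand side. In the remaining range we replace $\rho_{y',y}$ by $\varphi_y$. Since $\int_0^{ry}S_{y'}\,dy'/y'\le H_E$, we get
\[
F(\cdot,y)\le y^N\varphi_y*H_E+r^{-N}+y^N|e_y|,\qquad e_y=\int_0^{ry}(\rho_{y',y}-\varphi_y)*S_{y'}\,\frac{dy'}{y'} .
\]
By \eqref{eq:markov}, the first term is $W_\psi(|\nabla|^{-\beta}H_E)$. We let $R$ be the sum of the other two.

To estimate $e_y$, note that $\frac12=\frac\beta n+\frac1{p'}$. The Plancherel, H\"older and Hausdorff--Young inequalities, together with (ii), give
\[
y^\beta\|e_y\|_2\le C\int_0^{ry}\Big(\frac{y'}{y}\Big)^\kappa\|S_{y'}\|_p\,\frac{dy'}{y'} .
\]
This is a convolution on the group $(\R_+,dy/y)$. Its kernel has norm at most $Cr^\kappa$ in $L^q$, where $\frac1q=\frac32-\frac1p\in(\frac12,1)$. Also, $Np=n$ implies $\int\|S_y\|_p^p\,dy/y=N^p\nu(E)$. By Young's inequality,
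\[
\|y^Ne_y\|_{L^2(\nu)}=\Big(\int_0^\infty y^{2\beta}\|e_y\|_2^2\,\frac{dy}{y}\Big)^{1/2}\le Cr^\kappa\sigma^{1/p}.
\]
Thus $\|R\|_{L^2(E,\nu)}\le r^{-N}\sigma^{1/2}+Cr^\kappa\sigma^{1/p}$. Since $\frac1p=\frac12+\frac\beta n$, the choice $r=\sigma^{-\beta/(n(N+\kappa))}$ proves the claim. This choice is admissible for large $\sigma$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Put $Q(\sigma)=C_\psi\cS(n\sigma)^{1+\vt}$. By \eqref{eq:isometry}, \eqref{eq:HLS} and Lemma~\ref{lem:bathtub},
\begin{equation}\label{eq:Q}
\|W_\psi(|\nabla|^{-\beta}H_E)\|_{L^2(\nu)}^2\le C_\psi\cS\|H_E\|_p^2\le Q(\nu(E)).
\end{equation}
Let $\sigma\ge\sigma_0$. For every $t>0$ with $t\ge u^*(\sigma)$, Proposition~\ref{prop:local} now gives
\[
\int_{\{u>t\}}u\,d\nu\le t\,Q(\sigma)(1+C\sigma^{-\omega}).
\]
In particular $u^*(\sigma)>0$, since otherwise we could let $t\to0$. Take $t=u^*(\sigma)$ and use \eqref{eq:I}. As $\sigma\le C\sigma^{-\vt}Q(\sigma)$, we obtain
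\[
I(\sigma)\le u^*(\sigma)J(\sigma),\qquad J(\sigma):=Q(\sigma)(1+C_1\sigma^{-\omega}),
\]
for some constant $C_1$. Hence the function
\[
d(\sigma)=\frac{u^*(\sigma)J(\sigma)}{I(\sigma)}-1
\]
is nonnegative. Integrating $I'/I=(1+d)/J$, we find for $s\ge\sigma_0$ that
\begin{equation}\label{eq:ODE}
\log\frac{C_\psi}{I(s)}=\frac{Ks^{-\vt}}{C_\psi}\big(1+O(s^{-\omega})\big)+\int_s^\infty\frac{d(\sigma)}{J(\sigma)}\,d\sigma .
\end{equation}
We drop the last term and use $1-e^{-x}\ge x-x^2$. This yields
\[
C_\psi-I(s)\ge Ks^{-\vt}(1-Cs^{-\omega}),
\]
and \eqref{eq:main} follows from \eqref{eq:bathtub}. For $s<\sigma_0$, the inequality is trivial once $C$ is large enough.
\end{proof}

\subsection{Function stability}
Let $f$ be real, and let $\Omega$, $s$, $\e$ be as in Theorem~\ref{thm:stability}. The left-hand sides in \eqref{eq:stab} are at most $2$. We may therefore assume that $\e$ is small, and so $s$ is large. We have
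\[
Ks^{-\vt}(1-C\e)\le C_\psi-I(s)\le C_\psi-\int_\Omega u\,d\nu\le Ks^{-\vt}(1+\e).
\]
Together with \eqref{eq:ODE}, this gives
\begin{equation}\label{eq:small}
\int_s^{2s}d(\sigma)\,d\sigma\le C\e s,\qquad I(s)-\int_\Omega u\,d\nu\le C\e s^{-\vt}.
\end{equation}
The next lemma describes a level at which $d$ is small.

\begin{lemma}\label{lem:level}
Let $\sigma\in[s,2s]$, and suppose that $\e'=d(\sigma)+\e$ is sufficiently small. Put $t=u^*(\sigma)$ and $E=\{u>t\}$. Then
\begin{enumerate}
\item[(a)] $C_\psi/t=Q(\sigma)(1+O(\e'))$;
\item[(b)] $\inf_{g\in\cM}\|f-g\|_2\le C\sqrt{\e'}$;
\item[(c)] $\nu(E\triangle B)\le C\sqrt{\e'}\,s$ for some hyperbolic ball $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition of $d$, because $I(\sigma)=C_\psi(1+O(\e))$.

Write $Q=Q(\sigma)$, $F=W_\psi f/\sqrt t$, $E^\pm=\{\pm F>1\}$ and $\sigma_\pm=\nu(E^\pm)$. Changing the sign of $f$, we may assume that $\sigma_+\ge\sigma_-$.

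\smallskip\noindent\textsc{Step I.} \emph{One sign dominates.}
By \eqref{eq:I} and (a), $\int_EF^2d\nu\ge Q(1-C\e')$. Proposition~\ref{prop:local} and \eqref{eq:Q}, applied to each sign, give
\[
\int_{E^\pm}F^2d\nu\le Q\big((\sigma_\pm/\sigma)^{1+\vt}+C\e\big).
\]
Adding these bounds and using $\sigma_++\sigma_-\le\sigma$, we get $(\sigma_+/\sigma)^\vt\ge1-C\e'$. Therefore
\begin{equation}\label{eq:sign}
\sigma_+\ge(1-C\e')\sigma,\qquad\sigma_-\le C\e'\sigma,\qquad\int_{E^+}F^2d\nu\ge Q(1-C\e').
\end{equation}
Let $H=H_{E^+}$ and $F^\sharp=W_\psi(|\nabla|^{-\beta}H)$. On $E^+$ we have $0<F\le F^\sharp+R$, where $\|R\|_{L^2(E^+,\nu)}\le C\e\sqrt Q$. Hence
\begin{equation}\label{eq:chain}
Q(1-C\e')\le\int_{E^+}(F^\sharp)^2d\nu\le C_\psi\||\nabla|^{-\beta}H\|_2^2\le C_\psi\cS\|H\|_p^2\le Q(\sigma_+)\le Q .
\end{equation}

\smallskip\noindent\textsc{Step II.} \emph{Proof of (b).}
Since $\int F^2d\nu=C_\psi/t$, part (a), \eqref{eq:sign} and \eqref{eq:chain} show that both $F$ and $F^\sharp$ have energy at most $C\e'Q$ outside $E^+$. In $L^2(E^+,\nu)$ we have
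\[
\|F-F^\sharp\|^2=\|F^\sharp\|^2-\|F\|^2+2\langle F,F-F^\sharp\rangle\le C\e'Q+2\|F\|\,\|R\|\le C\e'Q .
\]
By \eqref{eq:isometry} and (a), it follows that $\|f-\sqrt t\,|\nabla|^{-\beta}H\|_2\le C\sqrt{\e'}$.

By \eqref{eq:chain} and \eqref{eq:HLSstab}, there is an optimizer $H_*$ of \eqref{eq:HLS} with
\begin{equation}\label{eq:Hstar}
\|H-H_*\|_p\le C\sqrt{\e'}\,\|H\|_p .
\end{equation}
Since $H\ge0$, we may replace $H_*$ by $|H_*|$, and so assume that $H_*>0$. Now $\sqrt t\,\|H\|_p\le C$, so \eqref{eq:HLS} gives $\|f-\sqrt t\,|\nabla|^{-\beta}H_*\|_2\le C\sqrt{\e'}$. This proves (b).

\smallskip\noindent\textsc{Step III.} \emph{Proof of (c).}
Let $v$ and $\Delta$ be the functions attached to $E^+$ in Lemma~\ref{lem:bathtub}. By \eqref{eq:chain}, $\int(v-H^p)\le C\e'\sigma$. The lemma and the Cauchy--Schwarz inequality give $\int\Delta\le C\sqrt{\e'}\sigma$. Using \eqref{eq:Hstar}, we also get $\int|v-H_*^p|\le C\sqrt{\e'}\sigma$. With \eqref{eq:sign}, this shows that
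\[
\nu(E\triangle\Pi)\le C\sqrt{\e'}\,\sigma,\qquad \Pi=\{(x,y):y^{-n}<H_*(x)^p\}.
\]
Translations and dilations are hyperbolic isometries, so we may assume that $\Pi=\{y>\lambda(1+|x|^2)\}$ for some $\lambda>0$. Then $\nu(\Pi)=c_n\lambda^{-n}$, and hence $\lambda$ is comparable to $\sigma^{-1/n}$.

The set $B=\{y>\lambda(1+|x|^2+y^2)\}$ is a hyperbolic ball, and
\[
\Big\{\lambda(1+\lambda)(1+|x|^2)<y<\frac1{1+\lambda}\Big\}\subset B\subset\Pi .
\]
It follows that
\[
\nu(\Pi\setminus B)\le C\lambda^{1-n}+C\int_{1/2}^\infty\Big(\frac y\lambda\Big)^{n/2}\frac{dy}{y^{n+1}}\le C\sigma^{1-\frac1{2n}} .
\]
The last quantity is at most $C\sqrt\e\,\sigma$, because $\omega\le1/n$. This proves (c).
\end{proof}

By \eqref{eq:small}, there is $\sigma\in[s,2s]$ with $d(\sigma)\le C\e$. Part (b) then gives the first inequality in \eqref{eq:stab}.

\subsection{Set stability}
Let $\eta=\e^{1/3}$. By \eqref{eq:small}, we can choose
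\[
\sigma_1\in[s,(1+\eta)s],\qquad \sigma_2\in[(1+2\eta)s,(1+3\eta)s]
\]
with $d(\sigma_j)\le C\e/\eta=C\eta^2$. Lemma~\ref{lem:level}(a) gives
\[
u^*(s)-u^*(\sigma_2)\ge u^*(\sigma_1)-u^*(\sigma_2)\ge c\,\eta\,s^{-1-\vt}.
\]
Let $E=\{u>u^*(\sigma_2)\}$. From \eqref{eq:bathtub} and \eqref{eq:small} we obtain $\nu(\Omega\setminus E)\le C\e s/\eta$. Since $\nu(E)\le(1+3\eta)s$, we get $\nu(\Omega\triangle E)\le C\eta s$.

By Lemma~\ref{lem:level}(c), there is then a ball $B$ with $\nu(\Omega\triangle B)\le C\eta s$. Changing its radius so that $\nu(B)=s$ alters this bound by at most $C\eta s$. The proof of Theorem~\ref{thm:stability} is complete.\qed

\section{Sharpness}\label{sec:sharp}

\subsection{The constant and the stability exponent}
In the next lemma $\beta>0$ is arbitrary, and $\psi=|\nabla|^\beta\varphi$ with $\varphi$ radial and integrable.

\begin{lemma}\label{lem:test}
Let $G$ be real, with $f=|\nabla|^{-\beta}G\in L^2\setminus\{0\}$. Suppose that $\varphi_y*G\to G$ almost everywhere as $y\to0$, and that $G^\star=\sup_{y>0}|\varphi_y*G|$ belongs to $L^p$. Then there are sets $\Omega_s$ of measure $s$ such that
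\[
\limsup_{s\to\infty}\ s^\vt\int_{\R^{n+1}_+\setminus\Omega_s}|W_\psi f|^2d\nu\le\frac{\|G\|_p^2}{2\beta\,n^\vt}.
\]
\end{lemma}

\begin{proof}
Let $t=h^{2N}$ and substitute $y=hz$. Then $u/t=z^{2N}(\varphi_{hz}*G)^2$ and $d\nu=t^{-p/2}z^{-n-1}dx\,dz$. The function $\min\{z^{2N}(G^\star)^2,1\}$ is integrable against $z^{-n-1}dx\,dz$, because $G^\star\in L^p$. As $t\to0$, dominated convergence gives
\[
t^{p/2}\,\nu(\{u>t\})\to\frac{\|G\|_p^p}{n},\qquad
t^{p/2-1}\int_{\{u\le t\}}u\,d\nu\to\frac{\|G\|_p^p}{2\beta}.
\]
Take $t=u^*(s)$. The first limit shows that $t^{p/2}s\to\|G\|_p^p/n$ as $s\to\infty$. Any set $\Omega_s\supset\{u>t\}$ of measure $s$ then has the required property.
\end{proof}

\begin{corollary}\label{cor:sharp}
For a Markov window of order $\beta<n/2$ we have $s^\vt T_\psi(s)\to K$. The exponent $1/2$ in \eqref{eq:stab} cannot be increased.
\end{corollary}

\begin{proof}
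Since $\varphi$ is radial and nonincreasing, $G^\star$ is bounded by the Hardy--Littlewood maximal function of $G$. As $p>1$, Lemma~\ref{lem:test} applies to every real nonzero $G\in L^p$. The choice $G_0=(1+|x|^2)^{-N}$ gives $\limsup s^\vt T_\psi(s)\le K$. With \eqref{eq:main}, this proves the first claim and completes the proof of Theorem~\ref{thm:main}.

For the second claim, choose a real $A\in C_c^\infty$ such that $|\nabla|^{-\beta}A$ is not tangent to the finite-dimensional manifold $\cM$ at $|\nabla|^{-\beta}G_0$. Let $G=G_0+\tau A$ and $f=|\nabla|^{-\beta}G$. For small $\tau$, the distance from $f$ to $\cM$ is comparable to $|\tau|$. On the other hand, $\cS\|G\|_p^2/\|f\|_2^2$ is smooth in $\tau$ near $0$, where it attains its minimum value $1$. Lemma~\ref{lem:test} therefore gives $\limsup_{s\to\infty}\delta(f;\Omega_s)\le C\tau^2$.
\end{proof}

\subsection{The hypotheses on the window}

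\begin{proposition}
Let $\beta\ge n/2$, and let $\varphi$ be any of the examples in Section~\ref{sec:prelim}. Then $s^\vt T_\psi(s)\to0$ as $s\to\infty$.
\end{proposition}

\begin{proof}
Fix an integer $k>\beta$ and a function $A\in C_c^\infty(B(0,1/4))$ with integral $1$. For $0<h<1$, let $G$ be the $k$-th finite difference, with step $e_1$, of $h^{-n}A(\cdot/h)$.

The examples satisfy $|\partial_1^k\varphi(x)|\le C|x|^{-n-k}$. Hence $G^\star(x)\le C|x|^{-n-k}$ for $|x|\ge2k+2$. As $G^\star$ is bounded and $(n+k)p>n$, Lemma~\ref{lem:test} applies. We have
\[
\|G\|_p^p=Ch^{n(1-p)},\qquad
\|f\|_2^2=c\int|\xi|^{-2\beta}\,|\sin(\xi_1/2)|^{2k}\,|\wh A(h\xi)|^2\,d\xi .
\]
Let $h\to0$. If $\beta>n/2$, then $p<1$, so $\|G\|_p\to0$ while $\|f\|_2$ stays away from $0$. If $\beta=n/2$, then $\|G\|_p$ is constant and $\|f\|_2\to\infty$. In both cases $\|G\|_p/\|f\|_2\to0$.
\end{proof}

\begin{proposition}
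Let $0<\beta<n/2$. There is a radial Schwartz function $\varphi$, with $\wh\varphi>0$ and $\wh\varphi(0)=1$, such that $\liminf_{s\to\infty}s^\vt T_\psi(s)<K$ for $\psi=|\nabla|^\beta\varphi$.
\end{proposition}

\begin{proof}
Take $\chi\in C_c^\infty((2,3))$ with $\chi\ge0$ and $\max\chi=1$, and a real $A\in C_c^\infty(B(0,1))$ with $A(0)=1$. For $M\ge1$, let $\wh\varphi(\xi)=e^{-|\xi|^2}+M\chi(|\xi|)$. With $G_0$ as above, set
\[
G^h=G_0+M^{-1}A(x)\cos(x_1/h),\qquad f^h=|\nabla|^{-\beta}G^h,\qquad u^h=|W_\psi f^h|^2 .
\]
As $h\to0$, we have $\|f^h\|_2^2\to\cS\|G_0\|_p^2$. For fixed $z>0$,
\[
\varphi_{hz}*G^h=G_0+M^{-1}\wh\varphi(ze_1)\,A\cos(x_1/h)+o(1)\quad\text{uniformly in }x.
\]
Moreover, $|\varphi_y*G^h|$ is dominated by a multiple of the maximal function of $G_0+|A|$. Put $t=h^{2N}$, rescale as in Lemma~\ref{lem:test}, and average over the fast oscillation. We obtain
\[
t^{p/2-1}\int\min\{u^h,t\}\,d\nu\to L_M,
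\]
where
\[
L_M=\iint\int_\T\min\Big\{z^{2N}\big(G_0+M^{-1}\wh\varphi(ze_1)A\cos\theta\big)^2,1\Big\}\,dm(\theta)\,\frac{dx\,dz}{z^{n+1}} .
\]

As $M\to\infty$, $L_M$ tends to the same integral with $\chi(z)$ in place of $M^{-1}\wh\varphi(ze_1)$. On the support of $A(x)\chi(z)$ we have $z^NG_0>1$, so the perturbation cannot increase the integrand. It decreases it strictly near $x=0$, $\chi(z)=1$, $\theta=\pi$. We may therefore fix $M$ so that $L_M$ is smaller than the value of the integral for $A=0$, which is $L=(\frac1n+\frac1{2\beta})\|G_0\|_p^p$.

Suppose that $\liminf s^\vt T_\psi(s)\ge K$. With $s=\nu(\{u^h>t\})$ we have
\[
\int\min\{u^h,t\}\,d\nu\ge ts+T_\psi(s)\|f^h\|_2^2 .
\]
The left-hand side tends to $0$, which forces $s\to\infty$. Hence the right-hand side is at least
\[
(1-o(1))\min_{s>0}\big(ts+K\cS\|G_0\|_p^2\,s^{-\vt}\big)=(1-o(1))\,L\,t^{1-p/2}.
\]
This contradicts $L_M<L$.
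\end{proof}

\section{Proof of Theorem \ref{thm:poisson}}\label{sec:poisson}

At $\beta=0$ the energy of a superlevel set exceeds its measure only by a logarithm, so an error of the size allowed in Proposition~\ref{prop:local} would destroy the constant $4$. We avoid this loss by symmetrizing the set.

Write $z=e^{-y+i\theta}$ and $\zeta=(1-e^{-2y})^{-1}\in(1,\infty)$, so that $d\mu=\pi\,d\zeta\,dm$. Let $P_\tau$ be the multiplier $e^{-\tau|k|}$ on $\T$. The quantity to be estimated is $\int_\Omega U\,d\mu$, where $U=|P_yg|^2/\zeta$. We define $U^*$ and $I$ as in Section~\ref{sec:prelim}, with $\mu$ in place of $\nu$.

For $0<\alpha<1$, let $R_\alpha$ be the multiplier $\Gamma(|k|+\frac{1-\alpha}2)/\Gamma(|k|+\frac{1+\alpha}2)$. Euler's beta integral gives
\begin{equation}\label{eq:R}
\Gamma(\alpha)R_\alpha=\int_0^\infty(1-e^{-\tau})^{\alpha-1}e^{-(1-\alpha)\tau/2}P_\tau\,d\tau .
\end{equation}
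On the circle, Lieb's inequality \cite{Li} reads
\begin{equation}\label{eq:HLScircle}
\langle H,R_\alpha H\rangle\le c_\alpha\|H\|_{L^{2/(1+\alpha)}(m)}^2,\qquad c_\alpha=\frac{\Gamma(\frac{1-\alpha}2)}{\Gamma(\frac{1+\alpha}2)} .
\end{equation}
Equality holds when $H^{2/(1+\alpha)}$ is a Poisson kernel. We write $\Psi=\Gamma'/\Gamma$, and recall that $\Psi(1)-\Psi(\frac12)=\log4$.

\subsection{The upper bound}
Since $U\le2\|g\|_2^2$, we may assume by density that $g$ is a trigonometric polynomial of norm $1$. Let $\sigma$ be large, and put
\[
t=U^*(\sigma)>0,\qquad E=\{U>t\},\qquad v=\mu(E)/\pi\le\sigma/\pi,\qquad L=\log(4\sigma/\pi).
\]

\smallskip\noindent\textsc{Step I.} \emph{Comparison and symmetrization.}
Let $E_\zeta\subset\T$ be the slices of $E$, and let $S_\zeta=\one_{E_\zeta}/(2\sqrt\zeta)$, with $S_\zeta=0$ for $\zeta\le1$. Lemma~\ref{lem:comparison}, with $\ell=\sqrt\zeta$, gives
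\[
\frac{|P_yg|}{\sqrt t}\le\sqrt\zeta+w_\zeta,\qquad w_\zeta=\int_\zeta^\infty P_{y-y'}S_{\zeta'}\,d\zeta',
\]
where $y'$ corresponds to $\zeta'$. Squaring and integrating over $E$, we get
\begin{equation}\label{eq:three}
\frac1{\pi t}\int_EU\,d\mu\le v+\underbrace{4\int_1^\infty\langle S_\zeta,w_\zeta\rangle\,d\zeta}_{X_1}+\underbrace{\int_1^\infty\|w_\zeta\|_2^2\,\frac{d\zeta}{\zeta}}_{X_2}.
\end{equation}
Both $X_1$ and $X_2$ are integrals, with positive weights, of the quantities
\[
\Phi(\tau)=\langle S_{\zeta'},P_\tau S_{\zeta''}\rangle .
\]
By the rearrangement inequality on the circle \cite{BT}, these do not decrease when each $E_\zeta$ is replaced by the centered arc of the same length. We make this replacement, which preserves $v$.

Now $\Phi$ is nonincreasing in $\tau$. Indeed, $h=P_\tau S_{\zeta''}$ is symmetric decreasing. For a centered arc $\mathcal I$ and $\tau'>0$, the function $P_{\tau'}\one_{\mathcal I}$ takes values in $[0,1]$ and has integral $m(\mathcal I)$. Hence $\langle P_{\tau'}\one_{\mathcal I},h\rangle\le\langle\one_{\mathcal I},h\rangle$.

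Set $\Sigma_\zeta=\int_\zeta^\infty S_{\zeta'}\,d\zeta'$ for $\zeta\ge0$. Let $A_\theta=\{\zeta:\theta\in E_\zeta\}$ and $v(\theta)=|A_\theta|$, so that $\int v(\theta)\,dm=v$. The bathtub principle gives $\Sigma_0\le\sqrt{v(\theta)}$. Using $\Phi(\tau)\le\Phi(0)$, we conclude that
\begin{equation}\label{eq:X1}
X_1\le2\|\Sigma_0\|_2^2\le2v .
\end{equation}

\smallskip\noindent\textsc{Step II.} \emph{The main term.}
Put $\bar\zeta=\min\{\zeta',\zeta''\}$ and $\bar y=\max\{y',y''\}$. Then
\[
X_2=\iint\int_1^{\bar\zeta}\Phi(2y-y'-y'')\,\frac{d\zeta}{\zeta}\,d\zeta'\,d\zeta'' .
\]
We have $2y-y'-y''\ge\tau:=2(y-\bar y)$. In the variable $\tau$, the inner integral is therefore at most $\int_0^\infty\Phi(\tau)\,dk(\tau)$, where
\[
k(\tau)=\log\frac{1-e^{-2\bar y-\tau}}{1-e^{-2\bar y}}\le\log\big(1+\bar\zeta(1-e^{-\tau})\big).
\]

For all sufficiently small $\alpha>0$ and all $x>0$,
\begin{equation}\label{eq:log}
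\log(1+x)\le A_\alpha x^\alpha,\qquad A_\alpha=\frac{1+\alpha^2}{e\alpha}.
\end{equation}
This is clear for $x\le1$. For $1\le x\le e^{1/(2\alpha)}$, the increasing function $(1+\log x)x^{-\alpha}$ is at most $(1+\frac1{2\alpha})e^{-1/2}\le\frac1{e\alpha}$. For larger $x$, use $\log(1+x)\le\log x+1/x$ and $\log x\le x^\alpha/(e\alpha)$.

Thus $k(\tau)\le A_\alpha\bar\zeta^\alpha(1-e^{-\tau})^\alpha$, and both sides vanish at $\tau=0$. Since $\Phi$ is nonnegative and nonincreasing, \eqref{eq:R} gives
\begin{align*}
\int_0^\infty\Phi\,dk&\le A_\alpha\bar\zeta^\alpha\int_0^\infty\Phi(\tau)\,\alpha(1-e^{-\tau})^{\alpha-1}e^{-\tau}\,d\tau\\
&\le A_\alpha\Gamma(1+\alpha)\,\bar\zeta^\alpha\,\langle S_{\zeta'},R_\alpha S_{\zeta''}\rangle .
\end{align*}
We write $\bar\zeta^\alpha=\int_0^{\bar\zeta}\alpha\zeta^{\alpha-1}d\zeta$ and apply \eqref{eq:HLScircle}. With $q=2/(1+\alpha)<2$, Minkowski's inequality then yields
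\begin{align*}
\frac{X_2}{A_\alpha\Gamma(1+\alpha)}&\le\int_0^\infty\alpha\zeta^{\alpha-1}\langle\Sigma_\zeta,R_\alpha\Sigma_\zeta\rangle\,d\zeta\\
&\le c_\alpha\int_0^\infty\alpha\zeta^{\alpha-1}\|\Sigma_\zeta\|_q^2\,d\zeta
\le c_\alpha\Big\|\Big(\int_0^\infty\alpha\zeta^{\alpha-1}\Sigma_\zeta^2\,d\zeta\Big)^{1/2}\Big\|_q^2 .
\end{align*}
For fixed $\theta$,
\[
\int_0^\infty\alpha\zeta^{\alpha-1}\Sigma_\zeta(\theta)^2\,d\zeta
=\iint_{A_\theta\times A_\theta}\frac{\min\{\zeta',\zeta''\}^\alpha}{4\sqrt{\zeta'\zeta''}}\,d\zeta'\,d\zeta''
\le\frac{v(\theta)^{1+\alpha}}{(1+\alpha)(1+2\alpha)} .
\]
Indeed, for $\alpha\le1/2$ the kernel is nonincreasing in each variable, so the integral is largest when $A_\theta=(0,v(\theta))$. Combining these estimates,
\[
X_2\le\frac{A_\alpha\Gamma(1+\alpha)\,c_\alpha}{(1+\alpha)(1+2\alpha)}\Big(\frac\sigma\pi\Big)^{1+\alpha}
=\frac{\sigma}{\pi e\alpha}\exp\big(\alpha(L-3)+O(\alpha^2)\big).
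\]
The choice $\alpha=1/(L-3)$ gives
\begin{equation}\label{eq:X2}
X_2\le\frac\sigma\pi\Big(L-3+\frac CL\Big).
\end{equation}

\smallskip\noindent\textsc{Step III.} \emph{Integration.}
By \eqref{eq:I}, \eqref{eq:three}, \eqref{eq:X1} and \eqref{eq:X2},
\[
I(\sigma)\le U^*(\sigma)\,\sigma\Big(L+\frac CL\Big).
\]
As a function of $L$, the energy therefore satisfies $\frac{d}{dL}\log I\ge L^{-1}-CL^{-3}$.

On the other hand, the set $\{U>1/\sigma\}$ is contained in $\{\zeta<\sigma\|g\|_\infty^2\}$, and $\|P_yg\|_2\le1$. Hence
\[
I(\sigma)\le1+\int(U-1/\sigma)_+\,d\mu\le1+\pi\log\big(\sigma\|g\|_\infty^2\big),
\]
so that $\limsup_{\sigma\to\infty}I(\sigma)/L\le\pi$. Integrating the differential inequality from $s$ to $\infty$, we obtain $I(s)\le\pi L_se^{C/L_s^2}$, where $L_s=\log(4s/\pi)$. The constant $C$ does not depend on $g$, and \eqref{eq:poisson} follows.

\subsection{The lower bound}
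Let $g>0$ be such that $g^2$ is the Poisson kernel of a point $b\in\D$, and let $\Omega=\{1<\zeta<\lambda g(\theta)^2\}$. For large $\lambda$ we have $s=\mu(\Omega)=\pi(\lambda-1)$. Since $g$ is smooth, $|(P_yg)^2-g^2|\le C_g/\zeta$. As $\lambda\to\infty$, this gives
\begin{align*}
\frac1\pi\int_\Omega U\,d\mu&=\int_\T g^2\log(\lambda g^2)\,dm+\int_1^\infty\big(\|P_yg\|_2^2-1\big)\frac{d\zeta}{\zeta}+o(1)\\
&=\log\frac s\pi+\int_\T g^2\log g^2\,dm-\sum_k\big(\Psi(|k|+1)-\Psi(1)\big)|\wh g(k)|^2+o(1).
\end{align*}
The equality case of \eqref{eq:HLScircle} says that $\langle g^{1+\alpha},R_\alpha g^{1+\alpha}\rangle=c_\alpha$. Differentiating at $\alpha=0$, we get
\[
\int_\T g^2\log g^2\,dm=\sum_k\big(\Psi(|k|+\tfrac12)-\Psi(\tfrac12)\big)|\wh g(k)|^2 ,
\]
which is the equality case of Beckner's logarithmic Sobolev inequality \cite{Be}. Therefore
\[
\liminf_{s\to\infty}\Big(\frac{\Lambda(s)}\pi-\log\frac{4s}\pi\Big)\ge-\sum_k\big(\Psi(|k|+1)-\Psi(|k|+\tfrac12)\big)|\wh g(k)|^2 .
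\]
The weights in this sum tend to $0$ as $|k|\to\infty$. As $|b|\to1$, each coefficient $\wh g(k)$ tends to $0$, while $\|g\|_2=1$. So the sum tends to $0$, and the proof of Theorem~\ref{thm:poisson} is complete.\qed

\begin{remark}
Three questions remain open here. The first is the exact value of $T_\psi(s)$ and $\Lambda(s)$ for finite $s$. The second is the true decay rate of $T_\psi$ when $\beta\ge n/2$. The third is whether, for a general window of order $\beta<n/2$, the optimal signals still approach $\cM$ even though the constant $K$ may change.
\end{remark}

\end{document}
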